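\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma_a}
\newcommand{\Gi}{\Gamma_i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the variational source condition\\ for distributed fluxes, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Yousept and Zou proved a logarithmic variational source condition for recovering a flux $q^\dag\in H^s$, $0<s\le\frac12$, on an inaccessible boundary. We give a short proof that uses no Carleman estimate, no propagation of smallness and no spectral theory. Its core is one integration-by-parts formula, applied to three vector fields. The proof also raises the logarithmic exponent from $4s\kappa/(1+2s)$, $\kappa<1$, to $s+\frac12$, which is optimal.
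\end{abstract}

\section{The result}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected $C^{1,1}$ domain with outer normal $n$. Its boundary is the disjoint union of two nonempty compact hypersurfaces $\Ga$ and $\Gi$. Let $\alpha$ on $\overline\Omega$ and $k$ on $\Ga$ be positive Lipschitz functions, and fix $f\in L^2(\Omega)$ and $u_a\in H^{1/2}(\Ga)$. These assumptions follow from hypotheses (H1)--(H2) of \cite{CYZ}. For $q\in L^2(\Gi)$, let $A(q)$ be the trace on $\Ga$ of the weak solution $y\in H^1(\Omega)$ of
\[
-\dv(\alpha\nabla y)=f\ \text{ in }\Omega,\qquad
-\alpha\partial_ny=k(y-u_a)\ \text{ on }\Ga,\qquad
-\alpha\partial_ny=q\ \text{ on }\Gi .
\]
Fluxes and solutions may be complex valued. We write $\|\cdot\|_{r,E}$ for the norm of $H^r(E)$ and $\|\cdot\|_E$ for that of $L^2(E)$. An \emph{index function} is a continuous, strictly increasing function on $[0,\infty)$ that vanishes at $0$. Put
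\[
\omega(t)=\frac1{\log(e^2+1/t)}\quad(t>0),\qquad \omega(0)=0 .
\]

\begin{theorem}\label{main}
Let $0<s\le\frac12$, let $M_0,R>0$, and let $\|q^\dag\|_{s,\Gi}\le R$. There is $C=C(\Omega,\Ga,\alpha,k,s)$ such that
\[
\Psi(t)=CRM_0\,\omega(t/M_0)^{s+1/2}
\]
is a concave index function, and every $q$ with $\|q-q^\dag\|_{1/2,\Gi}\le M_0$ satisfies
\begin{equation}\label{vsc}
\tfrac12\|q-q^\dag\|_{\Gi}^2\le\tfrac12\|q\|_{\Gi}^2-\tfrac12\|q^\dag\|_{\Gi}^2
+\Psi\big(\|A(q)-A(q^\dag)\|_{\Ga}\big).
\end{equation}
\end{theorem}

The main theorem of Chen, Yousept and Zou \cite[Theorem 2.1]{CYZ} asserts \eqref{vsc} on the same set of fluxes, with $\frac14$ in place of $\frac12$ on the left. For each $\kappa\in(0,1)$ it provides a concave index function of order $(\log\frac1t)^{-4s\kappa/(1+2s)}$ as $t\to0$. Theorem~\ref{main} contains that theorem in full, because
\[
s+\frac12-\frac{4s}{1+2s}=\frac{(1-2s)^2}{2(1+2s)}\ge0 .
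\]

\paragraph{Previous proofs.}
The difficulty lies in a stability estimate for the elliptic Cauchy problem. If a solution $u$ has $\|u\|_{2,\Omega}\le1$ and Cauchy data of small size $\delta$, one needs
\begin{equation}\label{old}
\|u\|_{1,\Omega}\le C\big(\log\tfrac1\delta\big)^{-\kappa}.
\end{equation}
For the Laplacian and every $\kappa<1$, this is due to Phung \cite{Ph} in smooth domains and to Bourgeois \cite{Bo} in $C^{1,1}$ domains. Choulli \cite{Ch} treats more general operators.

The proof in \cite{CYZ} follows Bourgeois. It derives a two-parameter Carleman estimate, adapts three local continuation estimates from \cite{Bo}, and patches them together. It then reaches the source condition through the spectral projections of an auxiliary operator and an extension of a criterion of Hohage and Weidling \cite{HW}. The later paper \cite{CJYZ} studies partial measurements and Robin coefficients, which we do not consider.

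The simplest proof of an estimate like \eqref{old} that I know is due to Choulli and Takase \cite{CT}. They avoid the local steps by using one global weight without critical points. Their proof still rests on a two-parameter Carleman estimate with boundary terms, proved in a separate paper. It assumes that the inaccessible boundary is $C^2$, and it gives $\kappa=\frac12$, so as stated it does not yield the full theorem of \cite{CYZ}. Another route to logarithmic stability, in $L^2$, avoids Carleman estimates but iterates three-spheres inequalities along chains of balls \cite{ARRV}.

\paragraph{What is new.}
\begin{enumerate}
\item The Carleman estimate and all the continuation steps are replaced by one differential inequality, $N'\ge-CN$, proved in full in Section~\ref{seckey}. There are no large parameters to choose or optimize. No unique continuation result is assumed.
\item This gives \eqref{old} at the endpoint $\kappa=1$, for $C^{1,1}$ domains and Lipschitz $\alpha$ (Proposition~\ref{stab}).
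\item The source condition then follows from one duality and interpolation inequality. The function $\Psi$ is explicit, and its exponent is optimal (Section~\ref{secopt}).
\end{enumerate}

\paragraph{Sources of the ideas.}
The quotient $N$ is a frequency function in the sense of Almgren and of Garofalo and Lin \cite{GL}. Integrating over sublevel sets and adding a multiple of the data comes from Payne's logarithmic convexity method \cite{Pa}, which gives interior H\"older estimates. Bounding the total growth by a Rayleigh quotient at one endpoint is familiar from backward parabolic problems \cite{BT}. The removal of critical points is the device of Fursikov and Imanuvilov \cite{FI}, also used in \cite{CT}. Combining conditional stability with interpolation is standard in regularization theory; see, for example, \cite{WH}. The point of this note is that one frequency function can be run across the whole domain, up to $\Gi$, with no loss in the exponent.

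\paragraph{Standard facts used.}
Besides the Lax--Milgram lemma, we use the following textbook results. See \cite{Gr,Mc} for (S1)--(S3), and \cite{EG} for (S4) and the divergence theorem.
\begin{itemize}
\item[(S1)] The trace maps $H^1(\Omega)\to H^{1/2}(\partial\Omega)$ and $H^2(\Omega)\to H^{3/2}(\partial\Omega)$ are bounded, and the first has a bounded right inverse. The divergence theorem holds for fields in $W^{1,1}(\Omega)$.
\item[(S2)] If $r=\theta r_0+(1-\theta)r_1$ with $0\le\theta\le1$, then $\|v\|_{r,E}\le C\|v\|_{r_0,E}^{\theta}\|v\|_{r_1,E}^{1-\theta}$. We use this for $(E,r_0,r_1)=(\Omega,0,2)$, $(\Ga,0,\frac32)$ and $(\Gi,-\frac12,\frac12)$.
\item[(S3)] If $u\in H^1(\Omega)$ solves $\dv(\alpha\nabla u)=0$ weakly, with $\alpha\partial_nu=g\in H^{1/2}(\partial\Omega)$, then $u\in H^2(\Omega)$ and $\|u\|_{2,\Omega}\le C(\|u\|_{1,\Omega}+\|g\|_{1/2,\partial\Omega})$.
\item[(S4)] (Area formula.) If $G:\R^d\to\R^d$ is Lipschitz and $E$ is compact, then
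\[
\int_{\R^d}\#\big(E\cap G^{-1}(a)\big)\,da=\int_E|\det DG|<\infty .
\]
\end{itemize}
Constants $C$, and those implied by $O(\cdot)$, depend only on $\Omega,\Ga,\alpha,k,s$. They may change from line to line.

\section{A function without critical points}

\begin{lemma}\label{weight}
There is $\psi\in C^{1,1}(\overline\Omega)$ with $0\le\psi<1$ in $\Omega$, $\psi=1$ on $\Gi$, and $\nabla\psi\ne0$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
Near each point of $\Gi$ we have $\Omega=\{x_d>g(x')\}$ in suitable coordinates, with $g\in C^{1,1}$. Use a partition of unity to glue these local functions $x_d-g(x')$ and the constant $1$ on $\R^d\setminus\Gi$. This gives $\rho\in C^{1,1}(\R^d)$ with $\rho>0$ on $\overline\Omega\setminus\Gi$, and with $\rho=0$ and $\partial_n\rho<0$ on $\Gi$. Choose $r>0$ so that $\rho>0$ wherever $\dist(\cdot,\Ga)\le r$, and put
\[
W=\Omega\cup\{\dist(\cdot,\Ga)<r\}.
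\]
This set is open and connected, it is disjoint from $\Gi$, and $W\setminus\overline\Omega\neq\emptyset$.

We first make the critical set finite. Take a smooth $\chi$ that vanishes near $\Gi$ and equals $1$ on an open neighbourhood $V$ of the compact set $\{x\in\overline W:\nabla\rho(x)=0\}$. For small $a\in\R^d$, the function $\rho_a(x)=\rho(x)-\chi(x)\,a\cdot x$ is positive on $W$ and has no critical point in $\overline W\setminus V$. Its critical points in $\overline W$ therefore solve $\nabla\rho(x)=a$. By (S4) we can fix a small $a$ for which there are only finitely many.

We now move them out of $\overline\Omega$. For a connected open set $U$, the group of smooth diffeomorphisms of $\R^d$ with compact support in $U$ acts transitively on $U$. Indeed, flows of cut-off constant vector fields show that every orbit in $U$ is open. Since $d\ge2$, the set $W$ stays connected when finitely many points are deleted. So we can move the critical points into $W\setminus\overline\Omega$ one at a time, each time fixing the others. The resulting diffeomorphism $\Phi$ preserves $W$ and is the identity near $\Gi$. Take $\psi=1-c\,\rho_a\circ\Phi^{-1}$ with $c>0$ small.
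\end{proof}

\section{The key inequality}\label{seckey}

\begin{proposition}\label{key}
If $u\in H^2(\Omega)$ is real, $u\not\equiv0$ and $\dv(\alpha\nabla u)=0$, then
\[
\|u\|_\Omega^2\le C\exp\Big(C\,\frac{\|u\|_{1,\Omega}}{\|u\|_\Omega}\Big)\int_{\Ga}\big(u^2+|\nabla u|^2\big).
\]
\end{proposition}

\begin{proof}
Fix any $\eps>\int_{\Ga}(u^2+|\nabla u|^2)$. For $0\le t\le1$ put
\[
\Omega_t=\{x\in\Omega:\psi(x)<t\},\qquad w_t=\max(t-\psi,0).
\]
Then $w_0=0$ and $\Omega_1=\Omega$. Also $0\le w_t\le1$, $w_t=0$ on $\Gi$, and $\nabla w_t=-\mathbf 1_{\Omega_t}\nabla\psi$ almost everywhere. For every field $F\in W^{1,1}(\Omega)^d$, the divergence theorem gives
\begin{equation}\label{ibp}
\int_\Omega w_t\dv F=\int_{\Omega_t}F\cdot\nabla\psi+\int_{\Ga}w_t\,F\cdot n .
\end{equation}

\emph{Three fields.} The field $X=\nabla\psi/|\nabla\psi|^2$ is Lipschitz. Using $\dv(\alpha\nabla u)=0$, we compute
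\begin{align*}
F_1&=\alpha u^2\nabla\psi,
&\dv F_1&=2\alpha u\nabla u\cdot\nabla\psi+u^2\dv(\alpha\nabla\psi),\\
F_2&=\alpha u\nabla u,
&\dv F_2&=\alpha|\nabla u|^2,\\
F_3&=\alpha|\nabla u|^2X-2\alpha(X\cdot\nabla u)\nabla u,
&\dv F_3&=|\nabla u|^2\dv(\alpha X)-2\alpha\,(DX\,\nabla u)\cdot\nabla u .
\end{align*}
The last line is Rellich's identity, in which the two terms $\pm2\alpha D^2u(X,\nabla u)$ cancel. It shows that $|\dv F_3|\le C\alpha|\nabla u|^2$. Each $F_j$ is a quadratic form in $(u,\nabla u)\in H^1(\Omega)^{1+d}$ with Lipschitz coefficients. So $F_j\in W^{1,1}$, and its boundary term in \eqref{ibp} is $O(\eps)$.

With $K=1+\max_{\overline\Omega}\alpha|\nabla\psi|$, define
\begin{align*}
H(t)&=K\eps+\int_\Omega w_t\dv F_1,
&D(t)&=\int_\Omega w_t\,\alpha|\nabla u|^2,\\
I(t)&=\int_{\Omega_t}\alpha u\,\nabla u\cdot\nabla\psi,
&J(t)&=\int_{\Omega_t}\alpha\,\frac{(\nabla u\cdot\nabla\psi)^2}{|\nabla\psi|^2}.
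\end{align*}
By Fubini's theorem, $\int_\Omega w_tg=\int_0^t\big(\int_{\Omega_\tau}g\big)\,d\tau$ for $g\in L^1(\Omega)$. Hence $H$ and $D$ are Lipschitz, and for almost every $t$,
\[
H'=\int_{\Omega_t}\dv F_1=2I+O\Big(\int_{\Omega_t}u^2\Big),\qquad D'=\int_{\Omega_t}\alpha|\nabla u|^2 .
\]
Applying \eqref{ibp} to $F_1$, $F_2$ and $F_3$ in turn gives
\begin{equation}\label{three}
H\ge\eps+\int_{\Omega_t}\alpha u^2|\nabla\psi|^2,\qquad
D=I+O(\eps),\qquad
D'=2J+O(D+\eps).
\end{equation}
The first relation shows that $\eps$ and $\int_{\Omega_t}u^2$ are both $O(H)$. With the Cauchy--Schwarz inequality it also gives $I^2\le HJ$.

\emph{The frequency.} Put $N=1+D/H$. This is a Lipschitz function with $N\ge1$. Dividing the relations above by $H$, we obtain
\begin{equation}\label{quot}
\frac IH=N+O(1),\qquad
\frac{H'}H=2N+O(1),\qquad
\frac{D'}H\ge2\Big(\frac IH\Big)^2-CN\ge2N^2-CN .
\end{equation}
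The quadratic terms cancel in the derivative of $N$:
\[
N'=\frac{D'}H-(N-1)\frac{H'}H\ge-CN .
\]
So $e^{Ct}N(t)$ is nondecreasing, and $N(t)\le CN(1)$ on $[0,1]$. Integrating the second relation in \eqref{quot} now gives
\[
H(1)\le H(0)\,e^{CN(1)}=K\eps\,e^{CN(1)}.
\]
Since $\Omega_1=\Omega$, the first relation in \eqref{three} gives $\|u\|_\Omega^2\le CH(1)$. Using $I^2\le HJ$ once more,
\[
N(1)\le C+\frac{|I(1)|}{H(1)}\le C+\Big(\frac{J(1)}{H(1)}\Big)^{1/2}\le C\,\frac{\|u\|_{1,\Omega}}{\|u\|_\Omega}.
\]
Combine these three bounds and let $\eps$ decrease to $\int_{\Ga}(u^2+|\nabla u|^2)$.
\end{proof}

\section{Stability and the source condition}

\begin{proposition}\label{stab}
Let $u\in H^2(\Omega)$ satisfy $\dv(\alpha\nabla u)=0$ in $\Omega$ and $-\alpha\partial_nu=ku$ on $\Ga$. If $M>0$ and $\|u\|_{2,\Omega}\le M$, then
\[
\|u\|_{1,\Omega}\le CM\,\omega\big(\|u\|_{\Ga}/M\big).
\]
\end{proposition}

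\begin{proof}
By scaling we may take $M=1$. Since $\omega$ is increasing, we may treat the real and imaginary parts separately. So let $u$ be real and nonzero, and put $m=\|u\|_{1,\Omega}\in(0,1]$ and $\delta=\|u\|_{\Ga}$.

On $\Ga$, split $\nabla u$ into its tangential part and its normal part $\partial_nu=-ku/\alpha$. By (S2) and (S1),
\[
\int_{\Ga}\big(u^2+|\nabla u|^2\big)\le C\|u\|_{1,\Ga}^2\le C\delta^{2/3}\|u\|_{3/2,\Ga}^{4/3}\le C\delta^{2/3}.
\]
By (S2) in $\Omega$, we have $m^2\le C\|u\|_\Omega$. Proposition~\ref{key} therefore gives
\[
m^4\le Ce^{C/m}\delta^{2/3}.
\]
In particular $\delta>0$. As $1/m\ge1$, constants and powers of $1/m$ can be absorbed into the exponential. Thus $e^2+1/\delta\le e^{C/m}$, which says that $m\le C\omega(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $p=q-q^\dag$ and $\delta=\|A(q)-A(q^\dag)\|_{\Ga}$. The difference $u$ of the two solutions has $\|u\|_{\Ga}=\delta$ and satisfies
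\begin{equation}\label{weak}
\int_\Omega\alpha\nabla u\cdot\nabla\bar v+\int_{\Ga}ku\bar v=-\int_{\Gi}p\bar v
\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
The form on the left is coercive, so $\|u\|_{1,\Omega}\le CM_0$. The Neumann datum of $u$ is $-ku$ on $\Ga$ and $-p$ on $\Gi$, and these two sets are a positive distance apart. So (S1) and (S3) give $\|u\|_{2,\Omega}\le C_1M_0$ for a constant $C_1\ge1$.

Taking for $v$ in \eqref{weak} the extension (S1) of an arbitrary element of $H^{1/2}(\Gi)$ gives $\|p\|_{-1/2,\Gi}\le C\|u\|_{1,\Omega}$. By Proposition~\ref{stab} with $M=C_1M_0$, it follows that
\[
\|p\|_{-1/2,\Gi}\le CM_0\,\omega(\delta/M_0).
\]
Duality and (S2) now yield
\[
|(q^\dag,p)_{\Gi}|\le CR\|p\|_{-s,\Gi}
\le CR\,\|p\|_{-1/2,\Gi}^{1/2+s}\,\|p\|_{1/2,\Gi}^{1/2-s}
\le CRM_0\,\omega(\delta/M_0)^{s+1/2}=\Psi(\delta).
\]
This proves \eqref{vsc}, because $\frac12\|p\|_{\Gi}^2=\frac12\|q\|_{\Gi}^2-\frac12\|q^\dag\|_{\Gi}^2-\re(q^\dag,p)_{\Gi}$.

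Finally, $\omega$ is clearly an index function. With $L=\log(e^2+1/t)>2$,
\[
\omega''(t)=\frac{2-(1+2e^2t)L}{t^2(1+e^2t)^2L^3}<0 .
\]
Since $0<s+\frac12\le1$, the function $\Psi$ is a concave index function too.
\end{proof}

\section{The exponent is optimal}\label{secopt}

This section is not needed for Theorem~\ref{main}.

\begin{proposition}
Let $\Omega=\{1<|x|<2\}\subset\R^2$, $\Ga=\{|x|=1\}$ and $\alpha=k=1$. Let $0<s\le\frac12$ and $M_0>0$. There is $q^\dag\in H^s(\Gi)$ with the following property. If an index function $\Psi$ makes the right side of \eqref{vsc} nonnegative whenever $\|q-q^\dag\|_{1/2,\Gi}\le M_0$, then for no $\gamma>s+\frac12$ is $\Psi(t)=O\big((\log\frac1t)^{-\gamma}\big)$ as $t\to0$.
\end{proposition}

\begin{proof}
Use polar coordinates $(r,\vartheta)$. For integers $\ell\ge1$, let $e_\ell$ be $e^{i\ell\vartheta}$ normalized in $L^2(\Gi)$. The harmonic function
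\[
\big((\ell+1)r^\ell+(\ell-1)r^{-\ell}\big)e^{i\ell\vartheta}
\]
satisfies the homogeneous Robin condition on $\Ga$, where it has modulus $2\ell$. Its flux on $\Gi$ is a multiple of $e^{i\ell\vartheta}$ of modulus at least $\ell2^\ell$. Hence $\|A(e_\ell)-A(0)\|_{\Ga}\le2^{1-\ell}$.

Take $q^\dag=\sum_{j\ge1}j^{-1}2^{-js}e_{2^j}\in H^s(\Gi)$. For $\ell=2^j$ put $q=q^\dag-cj^{-1}\ell^{-1/2}e_\ell$. Fix $c\in(0,\frac12]$ so small that $\|q-q^\dag\|_{1/2,\Gi}\le M_0$ for all $j$. Since $A$ is affine, $\|A(q)-A(q^\dag)\|_{\Ga}\le2^{-\ell}$. Therefore
\[
\Psi(2^{-\ell})\ge\tfrac12\|q^\dag\|_{\Gi}^2-\tfrac12\|q\|_{\Gi}^2
=\frac{c\,\ell^{-s-1/2}}{j^2}-\frac{c^2\ell^{-1}}{2j^2}
\ge\frac{c\,\ell^{-s-1/2}}{2(\log_2\ell)^2}.
\]
This is not $O(\ell^{-\gamma})$ for any $\gamma>s+\frac12$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.
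\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973), 10--25.
\bibitem{Bo} L. Bourgeois, About stability and regularization of ill-posed elliptic Cauchy problems: the case of $C^{1,1}$ domains, \emph{ESAIM: M2AN} 44 (2010), 715--735.
\bibitem{CJYZ} D.-H. Chen, D. Jiang, I. Yousept and J. Zou, Variational source conditions for inverse Robin and flux problems by partial measurements, \emph{Inverse Probl. Imaging} 16 (2022), 283--304.
\bibitem{CYZ} D.-H. Chen, I. Yousept and J. Zou, Variational source condition for the reconstruction of distributed fluxes, arXiv:1812.11504.
\bibitem{Ch} M. Choulli, Uniqueness of continuation for semilinear elliptic equations, arXiv:2208.08378.
\bibitem{CT} M. Choulli and H. Takase, New quantitative unique continuation result for elliptic equations, arXiv:2411.03545.
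\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{GL} N. Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, \emph{Indiana Univ. Math. J.} 35 (1986), 245--268.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{HW} T. Hohage and F. Weidling, Characterizations of variational source conditions, converse results, and maxisets of spectral regularization methods, \emph{SIAM J. Numer. Anal.} 55 (2017), 598--620.
\bibitem{Mc} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{Pa} L. E. Payne, On a priori bounds in the Cauchy problem for elliptic equations, \emph{SIAM J. Math. Anal.} 1 (1970), 82--89.
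\bibitem{Ph} K.-D. Phung, Remarques sur l'observabilit\'e pour l'\'equation de Laplace, \emph{ESAIM: COCV} 9 (2003), 621--635.
\bibitem{WH} F. Werner and B. Hofmann, Convergence analysis of (statistical) inverse problems under conditional stability estimates, arXiv:1905.09765.
\end{thebibliography}

\end{document}
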